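\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\def\RR{\mathbb R}
\def\CC{\mathbb C}

\begin{document}
\begin{center}
{\Large On the spectral norm of generalized weighted Hilbert matrices}\\ $\,$ \\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Preissmann and L\'ev\^eque proved that the spectral norm of a generalized weighted Hilbert matrix is a monotone function of the absolute values of its entries. We give a short and self-contained proof of their theorem. Gaussian elimination factors the generating function of the principal minors, and the theorem follows by reading off one coefficient. The same factorization contains their formula for the determinant.
\end{abstract}

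\section{Introduction}

Given distinct real numbers $x_1,\ldots,x_R$ and arbitrary real numbers $c_1,\ldots,c_R$, the generalized weighted Hilbert matrix $B=B(\mathbf{x},\mathbf{c})$ is the $R\times R$ matrix with entries
$$
b_{m,n}=b_{m,n}(\mathbf{x},\mathbf{c})=\begin{cases}
0 & \text{if } m=n,\\
\dfrac{c_m \, c_n}{x_m-x_n} & \text{if } m \ne n.
\end{cases}
$$
The main theorem of Preissmann and L\'ev\^eque \cite{PL13} says that, within this family, enlarging the entries in absolute value cannot decrease the norm, although the entries have both signs. The purpose of this note is to prove it more simply. Section \ref{sec:survey} describes earlier work, and Section \ref{sec:new}, which uses none of the results quoted there, contains the proof.

The idea is the following. In variables of square zero, the generating function of the principal minors of $tI+iB$ is a product in which each $b_{m,n}^2$ has its own factor (Lemma \ref{lem:prod}). Decreasing the $b_{m,n}^2$ multiplies this function by a polynomial with nonnegative coefficients and constant term $1$. So if all the principal minors are positive, they stay positive, and this gives the monotonicity of the norm (Theorem \ref{thm:maj}). The determinant formula of \cite{PL13} comes at no further cost (Corollary \ref{cor:det}).

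\medskip
{\bf Notations.}
We write $\Vert M\Vert$ for the operator norm of a matrix $M$ with respect to the Euclidean norm. Since $B$ is real and antisymmetric, $iB$ is Hermitian, and $\Vert B\Vert$ is the largest absolute value of an eigenvalue of $iB$. For $J\subset\{1,\ldots,R\}$, we write $M_J$ for the principal submatrix indexed by $J$, with $\det(M_\emptyset)=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A survey of earlier results} \label{sec:survey}

\subsection{Weighted Hilbert inequalities}

Montgomery and Vaughan \cite{MV74} showed that $\Vert B\Vert\le 3\pi/2$ when $c_n^2=\min_{m\ne n}|x_m-x_n|$. Preissmann \cite{P84} brought the constant below $4\pi/3$, and Rodgers \cite{R26} recently showed that it cannot be replaced by $\pi$. The partial fraction identity \eqref{eq:pf} below has been the basic tool in this subject since \cite{MV74}, and it is also the starting point of \cite{PL13}.

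\subsection{The proof of Preissmann and L\'ev\^eque}

The proof in \cite{PL13} is the only one we know of in print. It has four steps (we use the numbering of the arXiv version). Lemma 1 there establishes a cancellation for every power of a submatrix of $B$. Lemma 2 splits closed walks at their first return, which gives a recursion for $(B^k)_{n,n}$. Lemma 3 deduces by induction that $(-1)^k(B^{2k})_{n,n}$ is a polynomial in the $b_{l,m}^2$ with positive coefficients. Finally, $\Vert B\Vert$ is recovered as the limit of $|\mathrm{Tr}(B^{2k})|^{1/2k}$. The determinant formula is proved separately, from a further cancellation in sums over cycles (Lemma 4).

Here a single identity serves both purposes, and no matrix powers, walks, cycles or limits occur. We do not reprove the intermediate statement about $(B^{2k})_{n,n}$, which is no longer needed.

\subsection{Matching polynomials}

Applied to all principal submatrices, the determinant formula of \cite{PL13} says that the characteristic polynomial of $iB$ is the matching polynomial, in the sense of Heilmann and Lieb \cite{HL72}, of the complete graph with edge weights $b_{m,n}^2$. Equivalent expansions are classical for the integrals of the Calogero--Moser system (see \cite{SK75}, and \cite{DP98} for the elliptic case). One could therefore assemble another proof of Theorem \ref{thm:maj} from the determinant formula, Godsil's path tree \cite{G81a} and the Perron--Frobenius theorem. The argument below needs neither of the last two, and proves the first.

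In particular, Lemma \ref{lem:prod} is a known identity written in product form. The use of square-zero variables to count matchings is not new either: Lass \cite{L04} uses them to give short proofs of duality relations for matching polynomials, such as that of Godsil \cite{G81b}, and \eqref{eq:compare} is a relation of this kind. Our contribution is to observe that in these variables the identity follows directly from row reduction, and that the comparison of norms can then be read off from it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{New proofs} \label{sec:new}

\subsection{Spectral norm of $B(\mathbf{x},\mathbf{c})$}

\begin{thm}[Preissmann and L\'ev\^eque] \label{thm:maj}
Let $\mathbf{x},\mathbf{x}',\mathbf{c},\mathbf{c}'\in\RR^R$, where each of $\mathbf{x}$ and $\mathbf{x}'$ has distinct coordinates. If the entries of $B=B(\mathbf{x},\mathbf{c})$ and $B'=B(\mathbf{x}',\mathbf{c}')$ satisfy $|b_{m,n}|\le|b'_{m,n}|$ for all $m,n$, then
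$$
\Vert B\Vert\le\Vert B'\Vert.
$$
\end{thm}

We compute in the commutative ring $\CC[z_1,\ldots,z_R]/(z_1^2,\ldots,z_R^2)$. In other words, we multiply polynomials as usual and discard every monomial containing a square. The monomials $z_J=\prod_{n\in J}z_n$ form a basis of this ring. Put $Z=\mathrm{diag}(z_1,\ldots,z_R)$, so that $Z^2=0$. As the determinant is linear in each row, every complex $R\times R$ matrix $M$ satisfies
\begin{equation} \label{eq:minors}
F(M):=\det(I+ZM)=\sum_{J\subset\{1,\ldots,R\}}\det(M_J)\,z_J.
\end{equation}

\begin{lem} \label{lem:prod}
For every real $t$,
$$
F(tI+iB)=\prod_{n}(1+t\,z_n)\,\prod_{m<n}(1-b_{m,n}^2\,z_mz_n).
$$
\end{lem}

\begin{proof}
Let $N=I+iZB$. Since $Z^2=0$, we have $I+Z(tI+iB)=(I+tZ)N$, so it is enough to show that $\det(N)$ equals the product over $m<n$. This is clear for $R=1$. For $R\ge2$, use the pivot $N_{1,1}=1$ to clear the first column. This gives $\det(N)=\det(S)$, where
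$$
S_{m,n}=N_{m,n}-N_{m,1}N_{1,n}=N_{m,n}+b_{m,1}\,b_{1,n}\,z_1z_m \qquad (2\le m,n\le R).
$$
The diagonal entries of $S$ are $d_m:=1-b_{1,m}^2\,z_1z_m$. For $m\ne n$, partial fractions give
\begin{equation} \label{eq:pf}
b_{m,1}\,b_{1,n}=b_{m,n}\,(y_m-y_n), \qquad\text{where } y_m=\frac{c_1^2}{x_m-x_1}.
\end{equation}
Put $u_m=1+iy_mz_1$, whose inverse is $1-iy_mz_1$. As $N_{m,n}=i\,b_{m,n}z_m$, we get
$$
S_{m,n}=N_{m,n}\,(1-iy_mz_1+iy_nz_1)=u_m^{-1}N_{m,n}\,u_n=d_m\,u_m^{-1}N_{m,n}\,u_n,
$$
where the last two equalities use $z_1^2=0$ and $z_m^2=0$ respectively. The final expression also equals $S_{m,n}$ when $m=n$, because $N_{m,m}=1$. Thus $S$ is obtained from $N_{\{2,\ldots,R\}}$ by multiplying row $m$ by $d_mu_m^{-1}$ and column $n$ by $u_n$. Hence
$$
\det(N)=d_2\cdots d_R\,\det(N_{\{2,\ldots,R\}}),
$$
and the lemma follows by induction on $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maj}]
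Put $\delta_{m,n}=(b'_{m,n})^2-b_{m,n}^2\ge0$. Since
$$
1-b_{m,n}^2\,z_mz_n=\big(1-(b'_{m,n})^2z_mz_n\big)\,(1+\delta_{m,n}\,z_mz_n),
$$
Lemma \ref{lem:prod}, applied to $B$ and to $B'$, gives
\begin{equation} \label{eq:compare}
F(tI+iB)=F(tI+iB')\,\prod_{m<n}(1+\delta_{m,n}\,z_mz_n).
\end{equation}
Let $t>\Vert B'\Vert$. Then $tI+iB'$ is positive definite, so its principal minors, which by \eqref{eq:minors} are the coefficients of $F(tI+iB')$, are positive. The product over $m<n$ has nonnegative coefficients and constant term $1$. Taking the coefficient of $z_1\cdots z_R$ in \eqref{eq:compare}, we find
$$
\det(tI+iB)\ge\det(tI+iB')>0.
$$
So $tI+iB$ is invertible, and so is its transpose $tI-iB$. As this holds for every $t>\Vert B'\Vert$, the Hermitian matrix $iB$ has no eigenvalue of absolute value greater than $\Vert B'\Vert$.
\end{proof}

\subsection{Determinant of $B(\mathbf{x},\mathbf{c})$}

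Lemma \ref{lem:prod} also contains the second theorem of \cite{PL13}.

\begin{cor}[Preissmann and L\'ev\^eque] \label{cor:det}
Let $\mathcal{P}$ be the set of partitions of $\{1,\ldots,R\}$ into pairs, which is empty when $R$ is odd. Then
$$
\det(B)=\sum_{P\in\mathcal{P}}\;\prod_{\{m,n\}\in P}b_{m,n}^2.
$$
\end{cor}

\begin{proof}
Set $t=0$ in Lemma \ref{lem:prod} and take the coefficient of $z_1\cdots z_R$. On the left it is $i^R\det(B)$. On the right it is a sum over $P\in\mathcal{P}$, in which every term $\prod_{\{m,n\}\in P}b_{m,n}^2$ carries the sign $(-1)^{R/2}=i^R$.
\end{proof}

\begin{rem}
The proof of Lemma \ref{lem:prod} is modelled on the usual evaluation of Cauchy's determinant by elimination. One form of Cauchy's formula says that a matrix with $K_{m,m}=1$ and $K_{m,n}=\varepsilon_m/(x_m-x_n+\varepsilon_m)$ for $m\ne n$ has determinant $\prod_{m<n}(1-K_{m,n}K_{n,m})$. The lemma corresponds to the infinitesimal choice $\varepsilon_m=i\,c_m^2z_m$, for which $K_{m,n}K_{n,m}=b_{m,n}^2\,z_mz_n$.
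\end{rem}

\end{document}
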